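\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\newtheorem*{lemmaB}{Lemma B}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title{A short proof of the completeness theorem for rank one
perturbations of normal operators with lacunary spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranov and Yakubovich proved that a rank one perturbation of a compact
normal operator with lacunary spectrum is complete up to a finite defect,
unless it satisfies an infinite sequence of moment equalities. We give an
elementary proof of their theorem. Harnack's inequality and Cauchy's
estimates take the place of singular numbers, the minimum modulus theorem
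and P\'olya peaks. The argument also gives spectral synthesis up to a finite
defect and, for real spectra, an exact sparseness condition.

\medskip
\noindent{\bf M.S.C.(2020):} Primary: 47A55; Secondary: 47B15, 30D20

\noindent{\bf Keywords:} normal operator, rank one perturbation,
completeness of root vectors, lacunary sequence, Harnack's inequality
\end{abstract}

\section{Introduction and main results}

\subsection{The main result}

For a compact operator $\LL$ on a separable complex Hilbert space $H$, denote
by $M(\LL)$ the closed linear span of the subspaces $\ker(\LL-\lambda)^k$,
where $\lambda\ne0$ and $k\ge1$. The operator is called \textit{complete} if
$M(\LL)=H$, and \textit{nearly complete} if $\dim M(\LL)^\perp<\infty$.

The classical completeness theorems of Keldy\v s and Macaev (see \cite{GK})
apply to operators $\A(I+S)$, where $\A$ is selfadjoint, $S$ is compact and
$I+S$ is invertible. A rank one perturbation of $\A$ need not have this form.
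Its completeness is governed instead by certain moments, which we now
introduce.

Let
\begin{equation}\label{A}
\A=\sum_{n\ge1}s_nP_n,\qquad \LL x=\A x+\langle x,b\rangle a,
\end{equation}
where $a,b\in H$, the $s_n$ are distinct non-zero complex numbers tending to
zero, and the $P_n$ are mutually orthogonal finite rank orthogonal projections
with $\sum_nP_n=I$. The spectrum of $\A$ is \textit{lacunary} if, for some
$\eps\in(0,1]$,
\begin{equation}\label{lac}
|s_n-s_m|\ge\eps\max(|s_n|,|s_m|),\qquad n\ne m.
\end{equation}
The $k$th \textit{moment equality} is
\begin{equation}\tag{${\rm M}_k$}
\sum_n s_n^{-k}\langle P_na,b\rangle=
\begin{cases}-1,&k=1,\\ \phantom{-}0,&k\ge2.\end{cases}
\end{equation}
Our purpose is to give a short proof of the main theorem of \cite{BY}.

\begin{theorem}[Baranov and Yakubovich {\cite[Theorem 1.3]{BY}}]\label{main}
Let $\A$ and $\LL$ be given by \eqref{A}, and let the spectrum of $\A$ be
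lacunary. If $\LL$ is not nearly complete, then for every $k\ge1$ the series in
$({\rm M}_k)$ converges absolutely and the equality $({\rm M}_k)$ holds.
\end{theorem}

Convergence of the series is part of the conclusion, and this is the difficult
point. If one of the series is known to converge absolutely to a wrong value,
near completeness holds for much more general spectra. This was shown in
\cite[Theorem 1.1]{BY} for Schatten class operators with spectrum on finitely
many rays, and by Baranov \cite[Theorem 2.1]{B} for all cyclic normal operators
of a Schatten class. These results do not contain Theorem~\ref{main}, and we
know of no earlier proof of it other than the original one.

\subsection{Two complements}

Small changes in our proof give two further results. Neither is needed for
Theorem~\ref{main}. Baranov and Yakubovich asked whether their theorem extends
from completeness to spectral synthesis. Up to a finite defect, it does.

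\begin{theorem}\label{syn}
Let the spectrum of $\A$ be lacunary. Suppose that for some $k$ the series in
$({\rm M}_k)$ does not converge absolutely, or the equality is false. Then
there is $N$ such that $\dim\big(E\ominus M(\LL|E)\big)\le N$ for every closed
$\LL$-invariant subspace $E$.
\end{theorem}

A bound of this kind for an absolutely convergent moment with a wrong value is
given in \cite[Theorem 2.4]{B}. The second complement concerns sharpness.

\begin{theorem}\label{sharp}
Theorem~\ref{main} remains true for real $s_n$ if lacunarity is replaced by the
following condition on $t_n=1/s_n$: for some $\kappa>0$ and all large $n$,
\begin{equation}\label{prod}
\prod_{k\ne n:\ 1/2\le t_k/t_n\le2}\Big|1-\frac{t_n}{t_k}\Big|
\ge|t_n|^{-\kappa}.
\end{equation}
\end{theorem}

Suppose that the $P_n$ have rank one, the $t_n$ are real and
$\inf_{n\ne k}|t_n-t_k|>0$. If \eqref{prod} fails for every $\kappa$, then by
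\cite[Theorem 1.4]{BY} some rank one perturbation is not nearly complete,
although its first moment does not converge absolutely. So in this class
condition \eqref{prod} is both necessary and sufficient.

\subsection{Methods of the proof}

Put $t_n=1/s_n$, $w_n=\langle P_na,b\rangle$, and
\begin{equation}\label{beta}
\begin{gathered}
R(z)=(I-z\A)^{-1}=\sum_j\frac{t_j}{t_j-z}P_j,\\
\beta(z)=1-z\langle R(z)a,b\rangle=1+\sum_j\frac{w_jt_jz}{z-t_j}.
\end{gathered}
\end{equation}
From \cite{BY} we take the function $\beta$, the entire functions
$\langle(I-z\LL)^{-1}x,y\rangle$ with $y\perp M(\LL)$, and the plan of deducing
the moment equalities from the decay of $\beta$. In \cite{BY} the growth of
these entire functions is estimated through singular numbers and determinants.
A minimum modulus theorem then shows that $\beta$ is small outside an
exceptional set of circles. Finally, the moments are obtained one at a time, by
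means of P\'olya's lemma on peaks \cite{P} and a lower estimate of $\beta''$
near selected poles.

We replace all of this by one observation. A disc of radius $r$ contains only
$O(\log r)$ poles of $R$, so cancelling them with a polynomial costs only a
fixed power of $r$. Once the poles are gone, Harnack's inequality applies: if
$g$ and $fg$ are bounded and $f$ is large at \textit{one} point, then $g$ is
small on a \textit{whole disc}. Thus no upper bound for the entire function $f$
is needed, and there is no exceptional set. In particular, $\beta$ is small on a
circle around each pole, and Cauchy's estimate bounds the residues directly.

Section~\ref{prelim} contains the lemmas, and Section~\ref{proof} the proof of
Theorem~\ref{main}. The complements are proved in Section~\ref{add}.

\section{Preliminary results}\label{prelim}

The first two lemmas are classical, and we include their proofs for
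convenience. For the first see \cite[Chapter I, \S4]{GK}. Estimates like the
second are familiar from division problems for entire functions; compare
\cite[Section 3]{H}.

\begin{lemmaA}
If $T$ is compact, then $M(T)^\perp$ is invariant under $T^*$, and the
restriction of $T^*$ to it is quasinilpotent.
\end{lemmaA}

\begin{proof}
The invariance is clear. Let $y\perp M(T)$ and $T^*y=\bar\lambda y$ with
$\lambda\ne0$. Then $y$ is orthogonal to $\ker(T-\lambda)^k$ and to
$\Ran(T-\lambda)^k$. For large $k$ these subspaces span the whole space, so
$y=0$. Thus the compact operator $T^*|M(T)^\perp$ has no non-zero eigenvalues.
\end{proof}

\begin{lemmaB}
Let $f$ and $g$ be holomorphic near the disc $|z|\le2r$, and let $|g|\le K$ and
$|fg|\le K$ in this disc. Then $|f(\zeta)|\,|g(z)|^9\le K^9$ whenever
$|\zeta|,|z|\le r$.
\end{lemmaB}

\begin{proof}
We may assume that $K=1$ and $g\not\equiv0$. Let $h\ge0$ be the Poisson integral
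of $-\log|g|$ over the circle of radius $2r$. By subharmonicity, $\log|f|\le h$
and $\log|g|\le-h$. By Harnack's inequality, $h(\zeta)\le3h(0)\le9h(z)$. Hence
$\log|f(\zeta)|+9\log|g(z)|\le0$.
\end{proof}

The next lemma provides the function $f$. It does not use lacunarity.

\begin{lemma}\label{entire}
If $\LL$ is not nearly complete, then for every $N$ there are $y\in H$ and an
entire function $f\not\equiv0$, vanishing at the origin to order at least $N$,
such that $f(z)\beta(z)=\langle R(z)a,y\rangle$.
\end{lemma}

\begin{proof}
Since $\dim M(\LL)^\perp=\infty$, there is a non-zero $y\in M(\LL)^\perp$
orthogonal to $a,\LL a,\dots,\LL^{N-1}a$. By Lemma~A,
$\|\LL^{*k}y\|^{1/k}\to0$. So
\[
f(z)=\sum_{k\ge0}\langle\LL^ka,y\rangle z^k
\]
is entire and vanishes to order at least $N$. For small $z$ we have
$f(z)=\langle(I-z\LL)^{-1}a,y\rangle$. Since $(I-z\LL)R(z)a=\beta(z)a$, the
required identity holds near the origin, and hence everywhere.

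Suppose that $f\equiv0$. Then $\LL^{*k}y\perp a$ for all $k\ge0$. As
$\LL^*=\A^*$ on $a^\perp$, we get $\LL^{*k}y=\A^{*k}y$ for all $k$. Therefore
$|s_n|\,\|P_ny\|^{1/k}\le\|\LL^{*k}y\|^{1/k}\to0$ for each $n$, and $y=0$, a
contradiction.
\end{proof}

Now assume \eqref{lac}. The numbers $t_n$ satisfy the same inequality, so the
discs $|z-t_n|<\eps|t_n|/2$ are disjoint. Comparing areas, we see that each
annulus $\rho\le|z|\le2\rho$ contains at most $36/\eps^2$ points $t_n$. Hence
\begin{equation}\label{count}
\#\{n:|t_n|\le\rho\}=O(\log\rho)\quad(\rho\to\infty),
\qquad\sum_n|t_n|^{-1}<\infty.
\end{equation}
On the circle $\Gamma_n=\{z:|z-t_n|=\eps|t_n|/2\}$ we have
\begin{equation}\label{dist}
|z-t_j|\ge\eps|t_n|/2\ge\eps|z|/3\qquad\text{for all }j.
\end{equation}

\begin{lemma}\label{poly}
Given $n$, put $r=2|t_n|$ and
\[
p(z)=\prod_{|t_j|\le3r}\frac{z-t_j}{5r}.
\]
Then $pR$ is holomorphic for $|z|<3r$, and $|p|\le1$, $\|pR\|\le3$ for
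$|z|\le2r$. Moreover, $|p|\ge r^{-\gamma}$ on $\Gamma_n$ for all large $n$,
where $\gamma$ depends only on the sequence $\{t_j\}$.
\end{lemma}

\begin{proof}
The polynomial $p$ cancels all poles of $R$ in $|z|<3r$. For $|z|\le2r$, each
factor of $p$ has modulus at most $1$. So $|p(z)t_j/(t_j-z)|$ is at most
$|t_j|/(5r)\le1$ if $|t_j|\le3r$, and at most $|t_j|/(|t_j|-2r)\le3$ otherwise.
On $\Gamma_n$, each factor of $p$ has modulus at least $\eps/20$ by
\eqref{dist}, and there are $O(\log r)$ factors by \eqref{count}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Suppose that $\LL$ is not nearly complete.

\medskip\noindent\textit{Step 1. The function $\beta$ is small on $\Gamma_n$.}
Fix $N$ and take $f$ and $y$ from Lemma~\ref{entire}. For large $n$, take $r$
and $p$ from Lemma~\ref{poly}. The functions
\[
g=p\beta=p-z\langle pRa,b\rangle,\qquad fg=\langle pRa,y\rangle
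\]
are bounded by $Cr$ in the disc $|z|\le2r$. Since $f$ has a non-zero Taylor
coefficient of index at least $N$, Cauchy's estimate gives
$\max_{|\zeta|=r}|f(\zeta)|\ge cr^N$. Here $C,c>0$ do not depend on $n$. By
Lemma~B, $|g|\le Cr(cr^N)^{-1/9}$ in the disc $|z|\le r$, which contains
$\Gamma_n$. Dividing by $p$, we get $|\beta|=O(r^{1+\gamma-N/9})$ on
$\Gamma_n$. As $\gamma$ does not depend on $N$, it follows that
\begin{equation}\label{decay}
\max_{\Gamma_n}|\beta|=O(|t_n|^{-m})\qquad\text{for every }m.
\end{equation}

\noindent\textit{Step 2. The moments converge.}
The only possible pole of $\beta$ inside $\Gamma_n$ is $t_n$, with residue
$t_n^2w_n$. Integrating over $\Gamma_n$ and using \eqref{decay}, we get
$w_n=O(|t_n|^{-m})$ for every $m$. By \eqref{count}, all the series
$\mu_k=\sum_nt_n^kw_n$ converge absolutely.

\medskip\noindent\textit{Step 3. The moments have the right values.}
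As in the proof of \cite[Theorem 1.1]{BY}, expand $z/(z-t_j)$ in \eqref{beta}
as a finite geometric series:
\[
\beta(z)=(1+\mu_1)+\frac{\mu_2}{z}+\dots+\frac{\mu_m}{z^{m-1}}
+\frac1{z^{m-1}}\sum_j\frac{t_j^{m+1}w_j}{z-t_j}.
\]
Let $z\to\infty$ along $\bigcup_n\Gamma_n$. The left-hand side is
$O(|z|^{-m})$ by \eqref{decay}, and so is the last term, by \eqref{dist} and
Step~2. A polynomial in $1/z$ of degree less than $m$ which is $O(|z|^{-m})$
along a sequence tending to infinity must vanish. Thus $\mu_1=-1$ and
$\mu_2=\dots=\mu_m=0$ for every $m$. \qed

\section{Some additional remarks}\label{add}

\subsection{The function theoretic form of the theorem}

The auxiliary result \cite[Theorem 1.5]{BY}, for which P\'olya peaks were used,
also follows. In our notation, it concerns a function $\beta$ as in
\eqref{beta}, with $\sum_j|w_j|<\infty$ and with any constant $\varkappa$ in
place of $1$. Its hypothesis is that, for each $m$, $z^m\beta(z)\to0$ as
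$|z|\to\infty$ through a set of radii of density one. Such a set meets $[r,2r]$
for all large $r$. So the maximum principle gives $|p\beta|\le r^{-m}$ for
$|z|\le r$, and \eqref{decay} holds. Steps~2 and~3 now give the conclusion:
$\mu_1=-\varkappa$ and $\mu_k=0$ for $k\ge2$.

\subsection{Proof of Theorem \ref{syn}}

Put $G=E\ominus M(\LL|E)$, and let $Z$ be the compression of $\LL$ to $G$. By
Lemma~A applied to $\LL|E$, the operator $Z$ is quasinilpotent and
$\langle Z^kx,y\rangle=\langle\LL^kx,y\rangle$ for $x,y\in G$. We have
\[
(I-z\LL)\big[\beta Rx+z\langle Rx,b\rangle Ra\big]=\beta x.
\]
Hence, for $x,y\in G$, the entire function
$f(z)=\langle(I-zZ)^{-1}x,y\rangle$ satisfies
\begin{equation}\label{res}
f\beta=\beta\langle Rx,y\rangle+z\langle Rx,b\rangle\langle Ra,y\rangle.
\end{equation}

If $Z^N\ne0$, choose $x,y\in G$ with $\langle Z^Nx,y\rangle\ne0$ and put
$g=p^2\beta$. By \eqref{res} and Lemma~\ref{poly}, both $g$ and $fg$ are $O(r)$
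for $|z|\le2r$. As in Step~1, we get $|\beta|=O(r^{1+2\gamma-N/9})$ on
$\Gamma_n$. If this happened for arbitrarily large $N$, even with different
subspaces $E$, then \eqref{decay} would hold, and Steps~2 and~3 would contradict
the hypothesis. So there is $N$ such that $Z^N=0$ for every $E$.

It remains to check that $\dim\ker Z\le1$, since then $\dim G\le N$. Suppose
that $x_1,x_2\in\ker Z$ are orthonormal. By \eqref{res}, the matrix with
entries $\langle(I-R(z))x_i,x_j\rangle$ has rank at most one wherever
$\beta(z)\ne0$. So its determinant vanishes identically. On the other hand, by
\eqref{dist}, $R(z)$ is bounded on $\bigcup_n\Gamma_n$ and tends strongly to
zero as $z\to\infty$ along this set. So the determinant tends to $1$, a
contradiction. \qed

\subsection{Proof of Theorem \ref{sharp}}

We first count the points, as in \cite[Lemma 6.1]{BY}. All factors in
\eqref{prod} are at most $1$. Suppose that $\rho$ is large and that
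$[\rho,3\rho/2]$ or $[-3\rho/2,-\rho]$ contains $\nu$ points $t_k$. If $t_n$ is
one of them, the others contribute factors at most $1/2$. Thus
$2^{\nu-1}\le(2\rho)^\kappa$ and $\nu=O(\log\rho)$. Consequently
$\sum_n|t_n|^{-1}<\infty$, and for $r=|t_n|$ the polynomial
\[
p(z)=\prod_{r/3\le|t_j|\le3r}\frac{z-t_j}{5r}
\]
has degree $O(\log r)$.

As in Lemma~\ref{poly}, $|p|\le1$ and $\|pR\|\le3$ in the annulus
$r/2\le|z|\le2r$. Lemma~B holds in this annulus for $|\zeta|=|z|=r$, with
another absolute constant in place of $9$. Indeed, one defines $h$ by harmonic
measure and applies Harnack's inequality on the circle $|z|=r$. So if $\LL$ is
not nearly complete, Step~1 gives $\max_{|z|=r}|p\beta|=O(r^{-m})$ for every $m$.

Since the $t_j$ are real, \eqref{prod} implies
\[
|p'(t_n)|\ge\frac{10^{-\deg p}}{5r^{1+\kappa}},\qquad|p(ir)|\ge5^{-\deg p}.
\]
Both bounds exceed a fixed negative power of $r$. Also,
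$(p\beta)(t_n)=p'(t_n)t_n^2w_n$. Therefore $w_n$ and $\beta(i|t_n|)$ are
$O(|t_n|^{-m})$ for every $m$. Thus the moments converge absolutely, and Step~3
applies along the points $z=i|t_n|$, at which $|z-t_j|\ge|z|$ for all $j$. \qed

\end{document}
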